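\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}

\title{Monotone Persuasion with General Priors and Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe optimal monotone signals in linear persuasion for every prior and every objective with finitely many inflection points. At an optimum, each concave region of the objective can be assigned to at most one signal realization, in such a way that every split of a pool crosses a region assigned to that pool. Hence pooling and separation come in the same order as concavity and convexity, and there are no more pools than concave regions. For discrete priors and for atomless priors, our condition is exact: every signal that satisfies it is uniquely optimal for some smooth objective with the given convex and concave regions. For m-shaped objectives, interval disclosure is optimal under every prior, and we locate its cutoffs whenever it has more than three realizations. We apply the results to media censorship with finitely many outlets and a multimodal distribution of opinions.
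\end{abstract}

\section{Introduction}

In linear Bayesian persuasion, the sender's payoff is a function of the posterior mean of a one-dimensional state. When all signals are available, this problem is a linear program, and its solutions are well understood (\citealt{GK}, \citealt{K18}, \citealt{DM}, \citealt{KMS}, and \citealt{ABSY}). These solutions may randomize, or may pool low states with high states while leaving out the states in between. A designer of grades or ratings often can do neither. She must use a \emph{monotone} signal, which divides the states into intervals and points. Monotone signals do not form a convex set, so the methods developed for the linear program do not solve her problem.\footnote{\citet{Mensch} and \citet{OR} study monotone signals under nonlinear preferences. \citet{KZ} establish an equivalence between monotone persuasion and deterministic delegation. On delegation beyond intervals, see \citet{Saran} and \citet{ABC}.}

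\citet{DM} identify the objectives for which monotonicity is costless when the state is continuous. \citet{KLZ}, henceforth KLZ, solve two cases in which it can be costly. With a discrete state and an s-shaped (convex-concave) objective, optimal monotone signals separate low states and pool high states. With a continuous state and an m-shaped (concave-convex-concave) objective, they pool each tail and separate the middle. Later work has measured the cost of monotonicity and the difficulty of computing an optimum.\footnote{With a continuous state and a bound on the number of realizations, \citet{CLTT} show that monotone signals secure half of the unrestricted value in the worst case, and that computing the best one is NP-hard. See \citet{BCC} for the uniform prior.} To our knowledge, the form of the optimum has remained unknown for objectives with more inflection points, and even for an m-shaped objective with a discrete state. This paper finds it for any prior and any finite number of inflection points.

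Our first result is a necessary condition for optimality, which we call \emph{admissibility}. It depends on the objective only through its convex and concave regions. Roughly, a pool needs concave regions to keep it from being split, and no concave region can serve two realizations. It follows that an optimal signal has at most one pooling interval for each concave region and at most one separating interval for each convex region, arranged in the same order as the regions. The two forms found by KLZ are special cases.

Our second result is the converse. Fix the regions, and fix a prior that is discrete or atomless. Then every admissible signal is the unique optimum for some smooth objective with these regions. So admissibility is all that the prior and the signs of the objective's curvature imply about the optimum. The converse holds whenever the atoms of the prior are isolated, and an example shows that it can fail otherwise.

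Our third result concerns the cutoffs when the objective is m-shaped and the prior is arbitrary. Either the optimum is one of four explicit signals, obtained by rounding the solutions of two tangency conditions, or it has at most three realizations.

The proof of necessity builds on the idea of KLZ to compare a signal with those obtained by splitting a pool or by merging two realizations. KLZ use separate arguments for their two cases, one based on splitting off an atom and the other on moving a cutoff marginally. We use one argument, based on the tangent to the objective at the mean of a pool. The converse needs a different method, because an admissible signal may fail to solve the unrestricted problem for every objective with the given regions. We build the objective from pieces of very different magnitudes, each of which rules out deviations that the larger pieces leave open.

We apply the results to the media censorship model of \citet{KMZ}. KLZ allow either finitely many media outlets or a polarized society. We allow both at once, with any finite number of modes in the distribution of opinions.

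\section{Model}\label{s:model}

The \emph{state} $\omega\in[0,1]$ has a prior distribution function $F$, on which we impose no restriction. As in KLZ, the state is called \emph{discrete} if $\supp(F)$ is finite and \emph{continuous} if $F$ has a strictly positive density. The \emph{objective} $V:[0,1]\to\R$ is continuously differentiable. We write $T_m(x)=V(m)+V'(m)(x-m)$ for its tangent at $m$.

A \emph{monotone signal} is a weakly increasing function $\mu:[0,1]\to[0,1]$ with $\E[\omega\mid\mu(\omega)]=\mu(\omega)$ almost surely. Signals that agree almost surely are identified. The \emph{value} of $\mu$ is $\E[V(\mu(\omega))]$, and $\mu$ is \emph{optimal} if no monotone signal has a higher value.

The \emph{realizations} of $\mu$ are the points in the support of the distribution of $\mu(\omega)$. A realization $m$ is a \emph{pool} if the event $\{\mu(\omega)=m\}$ has positive probability and the conditional distribution of $\omega$ on this event is nondegenerate. The \emph{span} of the pool is the smallest closed interval $[a,b]$ that carries this conditional distribution, so $a<m<b$. States that belong to no pool are \emph{separated}: for almost all of them, $\mu(\omega)=\omega$.

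A \emph{shape} is a division of $[0,1]$ into finitely many nondegenerate closed intervals with disjoint interiors, called \emph{regions}, which are labelled convex and concave in alternation. The objective \emph{has the shape} if it is strictly convex on each convex region and strictly concave on each concave region. For example, every nonaffine polynomial has a shape.

It is often convenient to describe cutoffs by quantiles. Let $Q(u)=\inf\{x:F(x)\ge u\}$ for $u\in(0,1]$, let $Q(u+)$ be the right limit of $Q$ at $u\in[0,1)$, and let
\[
M(u,v)=\frac{1}{v-u}\int_u^v Q(\xi)\,\df\xi\quad\text{for $u<v$},\qquad \Gamma=[0,1]\setminus\bigcup_x\big(F(x-),F(x)\big).
\]
The compact set $\Gamma$ consists of the quantiles that do not divide an atom. We call them \emph{feasible cuts}.

\section{General State and General Objective}\label{s:general}

Consider a pool $m$ with span $[a,b]$. Divide its states into a lower and an upper part, both of positive probability, and let $x<y$ be the means of the two parts. We call the open interval $(x,y)$ a \emph{proper split} of the pool. A \emph{split} is a limit of proper splits. Thus the only splits that are not proper are $(a,m)$, which arises if the pool has no atom at $a$, and $(m,b)$, which arises if the pool has no atom at $b$.

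\begin{definition}
Given a prior and a shape, a monotone signal is \emph{admissible} if each concave region can be assigned to at most one realization so that:
\begin{enumerate}
\item[(A1)] a concave region that contains a realization is assigned to that realization;
\item[(A2)] every split of every pool intersects a concave region assigned to that pool.
\end{enumerate}
\end{definition}

In particular, (A1) allows at most one realization in each concave region. A pool in the interior of a concave region satisfies (A2) automatically. A pool may also lie in a convex region, but then its splits must reach concave regions that no other realization uses.

\begin{theorem}\label{t:nec}
For any prior and any objective with a given shape, an optimal monotone signal exists, and every optimal monotone signal is admissible.
\end{theorem}

The proof has two steps. The first assigns regions to pools. If splitting a pool $m$ into $x$ and $y$ is unprofitable, then $V$ lies weakly below $T_m$ at $x$ or at $y$. On any side of $m$ where this happens, we give the pool the nearest concave region. The second step shows that no region is given away twice. If a region were given to two neighbouring realizations, then the slope of $V$ would fall so much between them that $V$ would lie above their chord, and merging them would be profitable.

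Theorem \ref{t:nec} determines the order of pooling and separation. Number the regions $1,\dots,n$ from left to right. A monotone signal \emph{follows the shape} if $[0,1]$ can be divided into consecutive, possibly empty, intervals $I_1,\dots,I_n$ such that, for almost all $\omega\in I_i$,
\[
\mu(\omega)=\begin{cases}\omega,&\text{if region $i$ is convex},\\ \E[\omega\mid\omega\in I_i],&\text{if region $i$ is concave}.\end{cases}
\]

\begin{corollary}\label{c:follow}
For any prior and any objective with a given shape, every optimal monotone signal follows the shape. In particular, it has at most as many pools as there are concave regions. If $V$ is only continuous, weakly convex on the convex regions, and weakly concave on the concave regions, then some optimal monotone signal follows the shape.
\end{corollary}

Monotone persuasion thus reduces to the choice of one cut for each inflection point. For every prior, an s-shaped objective leads to upper censorship and an m-shaped objective leads to interval disclosure. These are the structural conclusions of Theorems 1 and 2 of KLZ, without their assumptions on the state. A convex-concave-convex objective leads to at most one pool, with all other states separated, and longer shapes are read in the same way.

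\section{Discrete or Atomless State and General Objective}\label{s:converse}

In this section, every atom of the prior is an isolated point of its support. This covers all discrete priors and all atomless priors, with or without a density.

\begin{theorem}\label{t:suff}
Fix a shape and a prior whose atoms are isolated. For a monotone signal $\mu$, the following are equivalent.
\begin{enumerate}
\item $\mu$ is optimal for some objective with this shape.
\item $\mu$ is admissible.
\item $\mu$ is the unique optimal monotone signal for some infinitely differentiable objective with this shape.
\end{enumerate}
\end{theorem}

Given Theorem \ref{t:nec}, it remains to construct an objective for an admissible $\mu$. We do so in three steps. The first gives a finite list of candidate second derivatives, all with the correct weak signs, that rank $\mu$ lexicographically above every other monotone signal. The second turns this ranking into a weighted sum. Lexicographic rankings of infinite sets need not have such a representation. Ours does, because each item on the list weakly favours $\mu$ over all nearby signals. The third step makes the curvature strict.

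Theorem \ref{t:suff} shows that the bound on the number of pools is attained under every continuous prior. Take any partition into $k$ intervals, and any shape that has the $k$ means in the interiors of its $k$ concave regions, one in each. This partition is admissible, so it is uniquely optimal for some objective with that shape.

The theorem also shows how discrete and continuous states differ. If the prior is atomless, then $(a,m)$ and $(m,b)$ are both splits, so a pool that is not interior to a concave region needs two concave regions. With an m-shaped objective, this leaves no room for another realization. This is why the pools of the informative optimal signals in KLZ's Theorem 2 lie in the concave regions. With a discrete state, they need not.

\begin{example}
Let the shape be concave on $[0,0.2]$, convex on $[0.2,0.8]$, and concave on $[0.8,1]$. Let the states $0$, $0.6$, and $1$ be equally likely. Pool $0$ with $0.6$ and separate $1$. The pool $0.3$ lies in the convex region, and its only split $(0,0.6)$ intersects the left concave region. This signal is admissible, so it is uniquely optimal for some m-shaped objective with these regions.
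\end{example}

The assumption on atoms cannot be dropped from Theorem \ref{t:suff}.

\begin{example}\label{ex:fail}
Let the shape be convex on $[0,0.4]$, concave on $[0.4,0.6]$, and convex on $[0.6,1]$. Let the prior have mass $1/2$ at $0$, mass $1/4$ at $3/4$, and density $1$ on $(3/4,1]$. Pool the two atoms and separate all other states. The pool is $m=1/4$ and its only split is $(0,3/4)$, so the signal is admissible. Suppose that it is optimal for some $V$ with this shape. Since $V(0)>T_m(0)$ and the split is unprofitable, $V(3/4)<T_m(3/4)$. Now add the states in $(3/4,3/4+\eps]$ to the pool. For small $\eps$, the mean of the pool stays in $[0,0.4]$, where $V\ge T_m$. The value therefore rises by at least $\int_{3/4}^{3/4+\eps}(T_m-V)\,\df x>0$, a contradiction.
\end{example}

\section{General State and M-Shaped Objective}\label{s:m}

We return to an arbitrary prior. Let $V$ be \emph{m-shaped}, with concave regions $[0,\omega_L]$ and $[\omega_R,1]$ and convex region $[\omega_L,\omega_R]$. \emph{Interval disclosure} with feasible cuts $u\le v$ pools the quantiles below $u$, pools the quantiles above $v$, and separates the remaining states.

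Let $\Delta(c,m)=V(c)-T_m(c)$. This is the marginal gain from removing state $c$ from a pool with mean $m$ and separating it. Define
\begin{align*}
u^*&=\inf\big\{u\in(0,F(\omega_R)]:\Delta(Q(u),M(0,u))>0\big\},\\
v^*&=\sup\big\{v\in[F(\omega_L-),1):\Delta(Q(v+),M(v,1))>0\big\},
\end{align*}
with $u^*=F(\omega_R)$ if the first set is empty and $v^*=F(\omega_L-)$ if the second is. Let $\lfloor u\rfloor$ and $\lceil u\rceil$ be the nearest feasible cuts weakly below and weakly above $u$.

\begin{theorem}\label{t:m}
For any prior and any m-shaped objective, every optimal monotone signal is interval disclosure. Moreover:
\begin{enumerate}
\item If some feasible cut $w$ satisfies $u^*<w<v^*$, then every optimal monotone signal is interval disclosure with cuts $u\in\{\lfloor u^*\rfloor,\lceil u^*\rceil\}$ and $v\in\{\lfloor v^*\rfloor,\lceil v^*\rceil\}$.
\item Otherwise, every optimal monotone signal has at most three realizations, and at most two if the prior is atomless.
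\end{enumerate}
\end{theorem}

For Part 1, we first show that a pool that straddles $w$ can be profitably split there. The problem then separates into a choice of $u$ and a choice of $v$, and each has a single-peaked payoff. For Part 2, we show that an optimal signal with four or more realizations has a cut between $u^*$ and $v^*$.

With a continuous state, all cuts are feasible, and the two parts give the alternatives in KLZ's Theorem 2: interval disclosure at the tangency points, or else a cutoff rule or no disclosure. Atoms change this in two ways. The cutoffs must be rounded, as the single cutoff is in KLZ's Theorem 1, and in Part 2 one atom may be separated between the two pools.

\section{Application to Media Censorship}\label{s:media}

\subsection{Model}

We use the model of \citet{KMZ}, in the version with finitely many outlets studied by KLZ. The quality $\theta$ of a government has a strictly positive density on $[0,1]$. There are $N$ media outlets with thresholds $0<c_1<\dots<c_N<1$, and outlet $i$ reports whether $\theta\ge c_i$. Before $\theta$ is drawn, the government chooses which outlets to censor. Citizens hear all other outlets. A citizen of type $r\in[0,1]$ supports the government if the posterior mean of $\theta$ is at least $r$. Types have a distribution function $V$ with a continuous density, and the government maximizes expected support.

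KLZ show in their Proposition 1 that this is a monotone persuasion problem. The state is the mean of $\theta$ given the reports of all $N$ outlets, so it takes $N+1$ values. Outlet $i$ distinguishes the lowest $i$ values from the rest. Censorship policies therefore correspond one-to-one to monotone signals, and pools correspond to \emph{blocks}, that is, maximal runs of consecutive censored outlets.

\subsection{Discrete Multimodal Case}

Suppose that $V$ has a shape. Its concave regions are the intervals on which the density of types falls, so each begins at a mode.

\begin{proposition}\label{p:media}
If the density of types falls on $k$ regions, then every optimal policy censors at most $k$ blocks. If $V$ is m-shaped, then the permitted outlets, if any, are consecutive. A policy is optimal for some distribution of types with a given shape if and only if the corresponding signal is admissible.
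\end{proposition}

The first two statements restate Corollary \ref{c:follow}. The third follows from Theorem \ref{t:suff}, because adding a steep affine function to an objective and rescaling makes it a distribution function, without changing its shape or its optimal signals.

The number of blocks is thus at most the number of modes of public opinion, however many outlets there are and however quality is distributed. In the polarized society of KLZ, where $V$ is m-shaped, the government never censors an outlet while permitting both a more supportive and a less supportive one. By Theorem \ref{t:m}, it either permits at most two outlets or uses one of four explicit policies.

\section{Conclusion}

Under every prior, an optimal monotone signal is admissible, and so its pooling and separating intervals follow the concave and convex regions of the objective. Under discrete and atomless priors, no stronger conclusion can be drawn from these regions.

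Two questions remain. When an atom is a limit of other states, Example \ref{ex:fail} shows that optimality imposes further restrictions, which we have not characterized. Also, for a given objective with a general shape, we reduce the problem to finitely many cuts but do not give a formula for them.

\appendix

\section{Proofs}

\subsection{Preliminaries}\label{a:prelim}

Write $\omega=Q(\xi)$, with $\xi$ uniform on $(0,1)$. Let $\U$ be the family of closed sets $U$ with $\{0,1\}\subset U\subset\Gamma$. We call the elements of $U$ its \emph{cuts} and the components of $[0,1]\setminus U$ its \emph{cells}. Let $Q_U$ equal $M(u,v)$ on each cell $(u,v)$ and equal $Q$ elsewhere, and let $G_U$ be the distribution function of $Q_U(\xi)$.

The function $Q_U$ is increasing and is constant on the quantiles of each atom of $F$, so it defines a monotone signal. Conversely, a monotone signal whose realizations have distribution $G$ arises from exactly one $U\in\U$, whose cells are the intervals $(G(m-),G(m))$ for the atoms $m$ of $G$. We therefore identify monotone signals with elements of $\U$. Full disclosure is $U=\Gamma$. A cell $(u,v)$ corresponds to a pool iff $Q$ is not constant on it, that is, iff it contains a feasible cut. The span of this pool is $[Q(u+),Q(v)]$, and its proper splits are $(M(u,w),M(w,v))$ for $w\in\Gamma\cap(u,v)$. The interior of a span contains no other realization and meets no other span.

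We use integrated distribution functions, as in \citet{GK}; see \citet{LSZ} for the description of partitions by tangent lines. For $x\in\R$, let
\[
C_U(x)=\int_0^1(x-Q_U(\xi))^+\,\df\xi\qquad\text{and}\qquad \ell_u(x)=\int_0^u(x-Q(\xi))\,\df\xi .
\]
The function $C_U$ is convex, with right derivative $G_U$. Since $Q_U$ is constant on cells, $G_U(x)\in U$. Since $Q_U$ and $Q$ have the same integral between any two cuts,
\begin{equation}\label{e:max}
C_U(x)=\max_{u\in U}\ell_u(x)=\ell_{G_U(x)}(x).
\end{equation}
Jensen's inequality, applied on each cell, gives
\begin{equation}\label{e:jensen}
C_U(x)\le C_\Gamma(x),\quad\text{strictly iff $x$ is interior to the span of a pool of $U$}.
\end{equation}
The family $\U$ is compact in the Hausdorff metric. By \eqref{e:max}, $U_j\to U$ implies $C_{U_j}\to C_U$ locally uniformly, and hence $G_{U_j}\to G_U$ weakly. So the value is continuous on $\U$, and an optimal monotone signal exists, for every continuous $V$.

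\subsection{Proof of Theorem \ref{t:nec}}

Let $\mu$ be optimal, and let $G$ be the distribution of $\mu(\omega)$, viewed as a measure. Two realizations are \emph{consecutive} if no realization lies strictly between them.

\begin{lemma}\label{l:merge}
Let $m<m'$ be consecutive realizations, and let $h$ be $V$ minus the affine function that agrees with $V$ at $m$ and $m'$. The following cannot all hold:
\begin{enumerate}
\item $h>0$ on $(m,m')$;
\item $m$ is an atom of $G$ or $h'(m)>0$;
\item $m'$ is an atom of $G$ or $h'(m')<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that they all hold. Merging all realizations in a closed interval $I$ with $G(I)>0$ gives a monotone signal. If $z$ is the mean of $G$ conditional on $I$, the gain in value is
\[
G(I)h(z)-\int_I h\,\df G .
\]
If $m$ and $m'$ are both atoms, this gain is positive for $I=[m,m']$. If only $m$ is an atom, take $I=[m,m'+\eps]$. The mass of $[m',m'+\eps]$ is positive and tends to $0$ with $\eps$. So, for small $\eps$, we have $z\in(m,m')$ and $h\le0$ on $[m',m'+\eps]$, and the gain is positive. The case where only $m'$ is an atom is symmetric.

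Suppose that neither is an atom. For small $\delta>0$, let $x<m$ be the largest number with $G([x,m])\ge\delta$, and let $y>m'$ be the smallest number with $G([m',y])\ge\delta$. Denote these two masses by $\alpha$ and $\beta$, and take $I=[x,y]$. As $\delta\to0$, we have $x\to m$ and $y\to m'$, so $h\le0$ on $[x,m]\cup[m',y]$ for small $\delta$. If $z\in(m,m')$, the gain is positive. Otherwise, by symmetry, let $z\le m$. For small $\delta$, we have $h'\ge\eta=h'(m)/2$ on $[x,m]$. Since $(\alpha+\beta)(z-x)\ge\beta(m'-m)$,
\[
(\alpha+\beta)h(z)\ge(\alpha+\beta)h(x)+\eta\beta(m'-m).
\]
By the choice of $x$, we have $G(\{x\})\ge\alpha-\delta$, so $\int_I h\,\df G\le(\alpha-\delta)h(x)$. As $\delta\le\beta$ and $h(x)\le0$, the gain is at least $\beta\big(2h(x)+\eta(m'-m)\big)$, which is positive for small $\delta$. Each case contradicts the optimality of $\mu$.
\end{proof}

\begin{lemma}\label{l:one}
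Each concave region contains at most one realization.
\end{lemma}

\begin{proof}
Otherwise, the region contains either two consecutive realizations or a nondegenerate interval of realizations. By strict concavity, the first case contradicts Lemma \ref{l:merge}, and in the second case merging the interval raises the value.
\end{proof}

Say that a realization $m$ \emph{claims} a concave region $J=[l,r]$ if one of the following holds:
\begin{enumerate}
\item[(a)] $m\in J$;
\item[(b)] $m<l$ is a pool with span $[a,b]$, it lies in the region just to the left of $J$, and $V(y)\le T_m(y)$ for some $y\in(m,b]$;
\item[(c)] $m>r$ is a pool with span $[a,b]$, it lies in the region just to the right of $J$, and $V(x)\le T_m(x)$ for some $x\in[a,m)$.
\end{enumerate}
By strict convexity, $y>l$ in case (b) and $x<r$ in case (c).

\begin{lemma}\label{l:split}
Every split of a pool intersects a concave region that the pool claims.
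\end{lemma}

\begin{proof}
No proper split $(x,y)$ of a pool $m$ is profitable, so
\[
\frac{V(m)-V(x)}{m-x}\ge\frac{V(y)-V(m)}{y-m}.
\]
Thus $V(x)\le T_m(x)$ or $V(y)\le T_m(y)$. Passing to the limit in the displayed inequality gives $V(b)\le T_m(b)$ if $(m,b)$ is a split, and $V(a)\le T_m(a)$ if $(a,m)$ is a split. So every split has an endpoint other than $m$ at which $V\le T_m$. By symmetry, let it be $y>m$. Then $V$ is not strictly convex on $[m,y]$, so $(m,y)$ intersects a concave region. The leftmost such region is claimed by $m$ through (a) or (b).
\end{proof}

\begin{lemma}\label{l:twice}
No concave region is claimed by two realizations.
\end{lemma}

\begin{proof}
Suppose that $J=[l,r]$ has two claimants. Every realization above a claimant exceeds $l$. This is clear in cases (a) and (c), and in case (b) such a realization is at least $b\ge y>l$. Likewise, every realization below a claimant is less than $r$. So there is at most one claimant on each side of $J$, and any realization between two claimants lies in $J$ and is itself a claimant. By Lemma \ref{l:one}, we can thus choose two claimants $m<m'$ that are consecutive realizations, and they do not both lie in $J$. By symmetry, let $m<l$. Then $m$ is a pool, and hence an atom of $G$. Take $y\in(l,m']$ as in (b). Let $\sigma$ be the slope of the chord of $V$ over $[m,m']$, and let $h$ be as in Lemma \ref{l:merge}, so that $h'=V'-\sigma$.

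Suppose first that $m'\le r$. Then $V'$ strictly increases on $[m,l]$ and strictly decreases on $[l,m']$. Since $\int_m^y(V'(z)-V'(m))\,\df z\le0$, we must have
\begin{equation}\label{e:slope}
V'(y)<V'(m).
\end{equation}
So $V'<V'(m)$ on $[y,m']$, which gives $V(m')\le T_m(m')$, that is, $h'(m)\ge0$. As $h'$ integrates to zero over $[m,m']$, it is first positive and then negative on $(m,m']$. Hence $h>0$ on $(m,m')$ and $h'(m')<0$, contrary to Lemma \ref{l:merge}.

Suppose next that $m'>r$. Then $m'$ is a pool that claims $J$ through (c), with some point $x$. The two spans do not overlap, so $l<y\le x<r$. The argument for \eqref{e:slope} applies at both pools, and gives
\[
V'(m')<V'(x)\le V'(y)<V'(m).
\]
On $[y,m']$, the function $V'$ first decreases and then increases, so it stays below $V'(m)$. Hence $V(m')<T_m(m')$, that is, $\sigma<V'(m)$. Symmetrically, $\sigma>V'(m')$. Thus $h'$ is positive on $[m,l]$, strictly decreasing on $[l,r]$, and negative on $[r,m']$. Again $h>0$ on $(m,m')$, contrary to Lemma \ref{l:merge}.
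\end{proof}

Assign each claimed region to its claimant, which is unique by Lemma \ref{l:twice}. Then (A1) holds by (a), and (A2) holds by Lemma \ref{l:split}. \qed

\subsection{Proof of Corollary \ref{c:follow}}

Let $\mu$ be optimal, and hence admissible. We give each realization a representative point and a label. For a pool, take a point that lies both in one of its splits and in a region assigned to it, and let the label be the index of that region. Any other realization represents itself, and its label is the index of a region that contains it, the concave one if there is a choice.

The representative of a pool is interior to its span, so representatives strictly increase with realizations. Each representative lies in the region named by its label, so labels weakly increase. No pool has a convex label. A concave label belongs to at most one realization, namely the one to which the region is assigned. Up to null sets, the states whose realizations have label $i$ thus form the required interval $I_i$.

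Now let $V$ be continuous, with weak curvature on the regions. It is a uniform limit of objectives that have the shape. To see this, interpolate $V$ linearly on a fine grid that includes the endpoints of the regions. The second derivative of the interpolant consists of finitely many point masses. Each positive mass lies in a convex region and each negative mass lies in a concave region, since regions are closed and alternate. Spread each mass smoothly over a short nearby interval inside that region, and add a small multiple of any objective with the shape.

A signal that follows the shape is given by feasible cuts $0=u_0\le\dots\le u_n=1$. These form a compact set on which the value is continuous, so the maximum over such signals is attained. This maximum and the maximum over $\U$ are both continuous in $V$ in the uniform norm. They agree for objectives with the shape, so they agree for $V$. \qed

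\subsection{Proof of Theorem \ref{t:suff}}

Statement 3 implies statement 1, which implies statement 2 by Theorem \ref{t:nec}. To show that statement 2 implies statement 3, fix an admissible signal $\mu$, its set of cuts $U^*$, and an assignment that satisfies (A1) and (A2). Pools, spans, and realizations refer to $\mu$ unless stated otherwise. By (A2), there are finitely many pools.

For $U\in\U$, let $D_U=C_U-C_{U^*}$, which vanishes outside $(0,1)$. For a continuous function $\phi$, let
\[
\langle\phi,U\rangle=\int\phi(x)D_U(x)\,\df x,
\]
which is continuous in $U$. A smooth $V$ satisfies $V(m)=T_1(m)+\int_0^1V''(x)(x-m)^+\,\df x$, and all signals have the same mean. So the value of $U$ minus the value of $U^*$ is $\langle V'',U\rangle$.

To treat the lowest and highest realizations like the others, add two fictitious realizations $-1$ and $2$, which are not pools, and two fictitious convex regions $[-1,0]$ and $[1,2]$. Call a point \emph{convex} or \emph{concave} if it is interior to a region of that kind. A \emph{test} is a smooth function $\phi$ on $[-1,2]$ that is nonnegative on the convex regions and nonpositive on the concave regions. A test is \emph{safe} if $\langle\phi,U\rangle\le0$ for all $U$ in some neighbourhood of $U^*$. We seek a test that is nonzero on a dense subset of $[0,1]$ and has $\langle\phi,U\rangle<0$ for all $U\ne U^*$.

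\begin{claim}\label{cl:D}
The functions $D_U$ have the following properties.
\begin{enumerate}
\item $D_U\le0$ outside the interiors of the spans.
\item If $U$ has no cut in the cell of a pool, then $D_U\le0$ on the span of that pool.
\item Let $m$ be a pool with span $[a,b]$, and let $K\subset(m,b)$ be a compact interval. For all $U$ near $U^*$, the function $D_U$ is affine on $K$. If the pool has an atom at $b$, then also $D_U\le0$ on $K$ for all $U$ near $U^*$. The same holds for $K\subset(a,m)$, with $a$ in place of $b$.
\end{enumerate}
\end{claim}

\begin{proof}
Part 1 follows from \eqref{e:jensen}. Let $(u,v)$ be the cell of a pool $m$ with span $[a,b]$. For $x\in[a,b]$, the map $w\mapsto\ell_w(x)$ is weakly increasing on $[0,u]$ and weakly decreasing on $[v,1]$. Since $u,v\in U^*$, Part 2 follows from \eqref{e:max}.

For Part 3, let $U$ be within a small distance $\eps$ of $U^*$. Then $U$ has a cell $(u_1,v_1)$ with $|u_1-u|\le\eps$ and $|v_1-v|\le\eps$. Its mean is close to $m$, and all higher realizations of $U$ are at least $Q(v-\eps)$, which is close to $b$. So $G_U=v_1$ on $K$, and $D_U=\ell_{v_1}-\ell_v$ is affine there. If the pool has an atom at $b$, then no feasible cut lies just below $v$. In that case $v_1\ge v$, and so $\ell_{v_1}\le\ell_v$ on $K$. The other side is symmetric.
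\end{proof}

\begin{claim}\label{cl:guards}
For each pool $m$ with span $[a,b]$, there are one or two concave points, called its \emph{guards}, that lie in regions assigned to $m$ and are such that every split of $m$ contains a guard. At most one guard lies in $(a,m)$, at most one lies in $(m,b)$, and none lies elsewhere. If there is no guard in $(m,b)$, then the pool has an atom at $b$, and likewise for $(a,m)$ and $a$.
\end{claim}

\begin{proof}
By (A2), each split contains a concave point other than $m$ in a region assigned to $m$. Viewed as pairs of endpoints, the splits form a compact set, and those that contain a given point form a relatively open subset. So finitely many such points suffice. Every split has $m$ in its closure, so we need only keep the point closest to $m$ on each side. If the pool has no atom at $b$, then $(m,b)$ is a split and contains a guard.
\end{proof}

\paragraph{Gaps.}
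A \emph{gap} is an interval $(m,m')$ between consecutive realizations. On $[m,m']$ we have $C_{U^*}=\ell_u$, where $u=G_{U^*}(m)$, so every $D_U$ is convex there. We use the following notation for a gap.
\begin{itemize}
\item The point $b$ is the upper end of the span of $m$ if $m$ is a pool, and $b=m$ otherwise. The point $a'$ is the lower end of the span of $m'$ if $m'$ is a pool, and $a'=m'$ otherwise. Then $b\le a'$, and $D_U\le0$ on $[b,a']$ by Claim \ref{cl:D}.
\item The points $t<b$ and $t'>a'$ are the guards of $m$ and $m'$ in the gap, when they exist. We put $p=t$ if $t$ exists and $p=m$ otherwise, and define $p'$ from $t'$ and $m'$ in the same way.
\end{itemize}
A concave region that contains $p$ is assigned to $m$, and one that contains $p'$ is assigned to $m'$. So $p$ and $p'$ do not lie in one concave region, and $(p,p')$ contains an interval of convex points. For each gap, fix a convex point $s\in(p,p')\setminus\{b,a'\}$.

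\paragraph{Three-point tests.}
For a convex or concave point $z$, let $\kappa_z$ denote a smooth probability density with mean $z$ that is positive exactly on a short open interval around $z$. In each construction below we first choose finitely many points. We then take the supports so short that they are disjoint, contain none of the other chosen points, and stay inside the relevant regions and open intervals.

Let $D$ be convex and continuous on $[m,m']$, and let $z=\alpha w+(1-\alpha)w'$ with $m\le w<z<w'\le m'$. Let $P$ be either the point mass at $w$ or the distribution with density $\kappa_w$, and similarly for $P'$ and $w'$. Then
\begin{equation}\label{e:three}
\int\kappa_zD\,\df x\le\alpha\int D\,\df P+(1-\alpha)\int D\,\df P',
\end{equation}
with equality only if $D$ is affine on $[w,w']$. To see this, subtract from $D$ the affine function that agrees with it at the two ends of the support of $\kappa_z$. The remainder is nonpositive on this support and nonnegative outside it, which gives \eqref{e:three}. Under equality, the remainder vanishes on all three supports, and hence between them.

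Call $w\in[m,m']$ \emph{free} if $D_U(w)\le0$ for all $U$ near $U^*$. An \emph{anchor} is either a concave point $w$ of the gap, for which we put $\hat\kappa_w=\kappa_w$, or a free point $w$, for which we put $\hat\kappa_w=0$. A point of both kinds may be used in either role. For a convex point $z$ and anchors $w<z<w'$, with $\alpha$ as above, let
\[
\tau(w,z,w')=\kappa_z-\alpha\hat\kappa_w-(1-\alpha)\hat\kappa_{w'}.
\]
By \eqref{e:three}, this is a safe test.

If $t$ does not exist, then there are free points arbitrarily close to $m$. Indeed, if $m$ is not a pool, then $m$ itself is free. If $m$ is a pool, then it has an atom at $b$ by Claim \ref{cl:guards}, so all points of $(m,b)$ are free by Claim \ref{cl:D}. Thus each convex point $z\in(p,p')$ has \emph{standard anchors} $w<z<w'$. The anchor $w$ is the concave point $t$ if $t$ exists and a free point otherwise, and $w'$ is defined symmetrically.

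\begin{lemma}\label{l:lex}
There are safe tests $\phi_1,\dots,\phi_k$ such that, for every $U\ne U^*$, the sequence $\langle\phi_1,U\rangle,\dots,\langle\phi_k,U\rangle$ has a nonzero term, and its first nonzero term is negative.
\end{lemma}

\begin{proof}
List the finitely many gaps that have a pool at one or both ends, in the following order:
\begin{enumerate}
\item gaps in which both $t$ and $t'$ exist;
\item gaps in which only $t$ exists, from right to left;
\item gaps in which only $t'$ exists, from left to right;
\item gaps with no guard.
\end{enumerate}
If a pool at an end of a gap has no guard in that gap, then its only guard lies in the gap on its other side, and that gap comes earlier in the list.

Say that $U$ \emph{passes} a gap if $D_U$ vanishes in a neighbourhood of $s$ and of each guard in the gap. Then $G_U=u$ at these points, where $u$ is the cut of $U^*$ that corresponds to the gap. In particular, $u\in U$.

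We first show that if $U$ passes every gap that contains a guard of a given pool, then $U$ has no cut in the cell $(u_1,u_2)$ of that pool. Suppose that $w$ is such a cut. The split $(M(u_1,w),M(w,u_2))$ contains a guard $t$, which by symmetry we take to lie above the pool. Then $G_U(t)=u_2$, so $Q_U\le t$ on $(w,u_2)$. But $w$ and $u_2$ are cuts of $U$, so the average of $Q_U$ on $(w,u_2)$ is $M(w,u_2)>t$, a contradiction.

Now fix a listed gap. We construct two safe tests for it, which do not depend on $U$, and evaluate them at a $U$ that passes all earlier gaps. Let $e=b$ if $t$ exists and $e=m$ otherwise. Let $e'=a'$ if $t'$ exists and $e'=m'$ otherwise. By the order of the list, the previous paragraph, and Claim \ref{cl:D}, we have $D_U\le0$ on $[e,e']$.

\emph{The first test.} We find a safe test $\phi$ with $\langle\phi,U\rangle\le0$, where equality implies that $D_U=0$ on the support of $\kappa_s$. We take this support to avoid $b$ and $a'$. Note that $s\notin\{e,e'\}$.

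Suppose that $e<s<e'$, and take $\phi=\kappa_s$. The inequality and its equality case follow from $D_U\le0$ on $[e,e']$. If $b<s<a'$, the test is safe by Part 1 of Claim \ref{cl:D}. If $s<b$, then $m$ is a pool with no guard in the gap, so it has an atom at $b$, and the test is safe by Part 3. The case $s>a'$ is symmetric.

Suppose that $s<e$, so that $t<s<b$. Use $t$ as a concave anchor and $b$ and $a'$ as free anchors, and take
\[
\phi=\tau(t,s,b)+\tau(t,s,a').
\]
Since $D_U(b)\le0$ and $D_U(a')\le0$, inequality \eqref{e:three} gives $\langle\phi,U\rangle\le0$. Equality implies that $D_U(b)=D_U(a')=0$ and that $D_U$ is affine on $[t,a']$. If $b<a'$, it follows that $D_U=0$ on $[t,a']$.

If $b=a'$, then $Q(u)=Q(u+)=b$. Were $b$ an atom of $F$, it would be isolated, so $Q$ would equal $b$ in a neighbourhood of $u$, contrary to $u\in\Gamma$. This is the only use of the assumption on atoms. Thus $C_\Gamma$ is differentiable at $b$. The affine functions that agree with $C_U$ and with $C_{U^*}$ on $[t,b]$ both lie weakly below $C_\Gamma$ everywhere, and both touch it at $b$. So they coincide, and $D_U=0$ on $[t,b]$. The case $s>e'$ is symmetric.

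\emph{The second test.} Take $\tau(w,s,w')$, with standard anchors and the same $\kappa_s$. Suppose that the first test vanishes at $U$. Then $D_U=0$ on the support of $\kappa_s$, so $D_U\ge0$ on the gap by convexity. Hence the second test is nonpositive at $U$, and it is zero only if $D_U$ vanishes near each guard in the gap. In that case $U$ passes the gap.

Arrange these pairs of tests in the order of the list. By induction, either the first nonzero value at $U$ is negative, or all values are zero and $U$ passes every listed gap.

\emph{The last test.} Let $\phi_k\ge0$ be positive exactly at the convex points of $(0,1)$ that lie outside all spans. It is safe by Claim \ref{cl:D}. Let $U\ne U^*$ pass every listed gap. Then the cell of each pool of $\mu$ is a cell of $U$. Since $U^*$ is $\Gamma$ with these cells removed, $U$ is a proper subset of $U^*$. So some cell $(u,v)$ of $U$ contains a cut of $U^*$. This cell is a pool of $U$, and $\mu$ separates its states. The ends $x=Q(u+)<y=Q(v)$ of its span are therefore realizations of $\mu$, and $(x,y)$ meets no span of $\mu$. By \eqref{e:jensen}, $D_U<0$ on $(x,y)$. By (A1), $(x,y)$ contains a convex point. Since $\phi_kD_U\le0$ everywhere, $\langle\phi_k,U\rangle<0$.
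\end{proof}

\begin{lemma}\label{l:weights}
There is a test $\phi_0$ with $\langle\phi_0,U\rangle<0$ for all $U\ne U^*$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_k$ be continuous functions on a compact set such that, at each point, the first nonzero value exists and is negative. Then some combination of them with strictly positive weights is negative everywhere. This is clear for $k=1$. For $k>1$, induction gives such a combination $g$ of $g_2,\dots,g_k$ that is negative on the compact set $\{g_1=0\}$. We have $g_1\le0$ everywhere and $g_1<0$ on the compact set $\{g\ge0\}$. So $\Lambda g_1+g<0$ everywhere for large $\Lambda$.

Let $O$ be an open neighbourhood of $U^*$ on which all tests of Lemma \ref{l:lex} are nonpositive. Apply the previous paragraph to the functions $\langle\phi_i,\cdot\rangle$ on $\U\setminus O$, and let $\phi_0$ be the resulting combination of the tests. On $O\setminus\{U^*\}$, all terms are nonpositive and at least one is negative, so $\langle\phi_0,U\rangle<0$ there too.
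\end{proof}

\begin{lemma}\label{l:dense}
For each $z$ in a dense subset of $[0,1]$, there is a safe test that is nonzero at $z$.
\end{lemma}

\begin{proof}
The set $S$ of realizations is closed, so its boundary is nowhere dense. It thus suffices to consider convex or concave points $z$ that lie in the interior of $S$ or in a gap. If $z$ is interior to $S$, then it is convex by (A1), and a neighbourhood of it avoids the interiors of the spans. So $\kappa_z$ is a safe test.

Let $z$ lie in a gap, and let $w<s<w'$ be standard anchors for $s$. If $z$ is concave, use it as a concave anchor, and take $\tau(z,s,w')$ if $z<s$ and $\tau(w,s,z)$ if $z>s$. If $z$ is convex and lies in $(p,p')$, take the three-point test at $z$ with its standard anchors.

Up to symmetry, the remaining case is that $z$ is convex and $m<z<t$. Choose a concave point $t_1$ with $t<t_1<\min\{b,s\}$, and write $z=\lambda t-(\lambda-1)t_1$ with $\lambda>1$. By Part 3 of Claim \ref{cl:D}, the function
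\[
\rho=\kappa_z-\lambda\kappa_t+(\lambda-1)\kappa_{t_1}
\]
satisfies $\langle\rho,U\rangle=0$ for all $U$ near $U^*$. Only its last term has the wrong sign for a test. Adding a large multiple of $\tau(t_1,s,w')$, with the same $\kappa_{t_1}$, gives a safe test that is positive at $z$.
\end{proof}

To finish, take a countable dense set of points $z_j$ with safe tests $\psi_j$ as in Lemma \ref{l:dense}. Each $\langle\psi_j,\cdot\rangle$ is nonpositive on an open neighbourhood of $U^*$. On the compact complement of this neighbourhood, it is bounded, and $\langle\phi_0,\cdot\rangle$ is negative and bounded away from zero. So, after adding a large multiple of $\phi_0$ to $\psi_j$, we have $\langle\psi_j,U\rangle\le0$ for all $U$. Tests cannot cancel one another, so we still have $\psi_j(z_j)\ne0$. Let
\[
\phi=\phi_0+\sum_{j\ge1}\frac{2^{-j}}{1+\|\psi_j\|_{C^j}}\,\psi_j .
\]
The series converges uniformly with all its derivatives. So $\phi$ is a test, it is nonzero at every $z_j$, and $\langle\phi,U\rangle<0$ for all $U\ne U^*$. Any $V$ with $V''=\phi$ on $[0,1]$ is infinitely differentiable, has the given shape, and has $\mu$ as its unique optimal monotone signal. \qed

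\subsection{Proof of Theorem \ref{t:m}}

The first statement follows from Corollary \ref{c:follow}. For the rest, we use a single-crossing property that parallels Claim 1 of KLZ.

\begin{claim}\label{cl:sc}
Let $m<c\le\omega_R$ and $\Delta(c,m)\ge0$. Then $c>\omega_L$, and $\Delta(c',m')>0$ for all $(c',m')\ne(c,m)$ with $c\le c'\le\omega_R$ and $m\le m'<c'$.

Symmetrically, let $m>c\ge\omega_L$ and $\Delta(c,m)\ge0$. Then $c<\omega_R$, and $\Delta(c',m')>0$ for all $(c',m')\ne(c,m)$ with $\omega_L\le c'\le c$ and $c'<m'\le m$.
\end{claim}

\begin{proof}
We prove the first statement. Strict concavity on $[0,\omega_L]$ gives $c>\omega_L$. If $m'\ge\omega_L$, then $\Delta(c',m')>0$ by strict convexity. So let $m\le m'<\omega_L$. On $[m,\omega_R]$, the function $V'$ first strictly decreases and then strictly increases. Hence $\Delta(c,m)=\int_m^c(V'(x)-V'(m))\,\df x\ge0$ implies $V'(c)>V'(m)$, and $\Delta(\cdot,m)$ strictly increases on $[c,\omega_R]$. Finally, if $m<m'$, then
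\[
\Delta(c',m')-\Delta(c',m)=\big(T_m(m')-V(m')\big)+\big(V'(m)-V'(m')\big)(c'-m')>0.\qedhere
\]
\end{proof}

Interval disclosure with cuts $u\le v$ has value $\E[V(\omega)]+A(u)+B(v)$, where $A(0)=B(1)=0$ and
\[
A(u)=uV(M(0,u))-\int_0^uV(Q(\xi))\,\df\xi,\qquad B(v)=(1-v)V(M(v,1))-\int_v^1V(Q(\xi))\,\df\xi .
\]
The function $A$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$, with $A'(u)=-\Delta(Q(u),M(0,u))$ almost everywhere.

Let $u_0$ and $1-v_0$ be the prior masses, possibly zero, of the lowest and the highest point of $\supp(F)$. For $u\in(0,u_0]$, we have $\Delta(Q(u),M(0,u))=0$. For $u>u_0$, we have $M(0,u)<Q(u)$, and $M(0,u)$ strictly increases in $u$. Suppose that $F(\omega_R)>0$, so that $u_0\le u^*\le F(\omega_R)$. By Claim \ref{cl:sc}, $\Delta(Q(u),M(0,u))$ is negative on $(u_0,u^*)$ and positive on $(u^*,F(\omega_R)]$. Hence
\begin{equation}\label{e:peak}
\text{$A$ strictly increases on $[u_0,u^*]$ and strictly decreases on $[u^*,F(\omega_R)]$.}
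\end{equation}
Symmetrically, if $F(\omega_L-)<1$, then $\Delta(Q(v+),M(v,1))$ is positive on $[F(\omega_L-),v^*)$, and $B$ strictly increases on $[F(\omega_L-),v^*]$ and strictly decreases on $[v^*,v_0]$.

\paragraph{Part 1.}
For $v\ge F(\omega_R)$, we have $Q(v+)\ge\omega_R$, so $\Delta(Q(v+),M(v,1))\le0$ by concavity. Thus $v^*\le F(\omega_R)$, and similarly $u^*\ge F(\omega_L-)$. It follows that $F(\omega_L-)<w<F(\omega_R)$, and that
\[
\Delta(Q(w),M(0,w))>0\qquad\text{and}\qquad\Delta(Q(w+),M(w,1))>0 .
\]
Let $c=Q(w)$ and $K=[M(0,w),M(w,1)]$. By Claim \ref{cl:sc}, we have $\omega_L<c\le Q(w+)<\omega_R$, and $\Delta(c,z)>0$ for all $z\in K\setminus\{c\}$. Define the continuous function $\sigma$ by $V(z)=V(c)+(z-c)\sigma(z)$ and $\sigma(c)=V'(c)$. For $z\ne c$, its derivative is $\Delta(c,z)/(z-c)^2$, so $\sigma$ strictly increases on $K$.

Suppose that $w$ lies in a cell of an optimal signal. This cell is a pool $m$. Splitting it at $w$ gives means $x,y\in K$ with $x<m<y$ and $x\le c\le y$. Writing $m=\lambda x+(1-\lambda)y$, we obtain
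\begin{align*}
&\lambda V(x)+(1-\lambda)V(y)-V(m)\\
&\qquad=\lambda(x-c)\big(\sigma(x)-\sigma(m)\big)+(1-\lambda)(y-c)\big(\sigma(y)-\sigma(m)\big)>0,
\end{align*}
a contradiction. So every optimal signal is interval disclosure with $u\le w\le v$.

The lower cuts $0$ and $u_0$ describe the same signal, and no feasible cut lies between them, so we may take $u\ge u_0$. Likewise, we may take $v\le v_0$. Then $u$ maximizes $A$ on $\Gamma\cap[u_0,w]$. This set contains $\lfloor u^*\rfloor$ and $\lceil u^*\rceil$, so $u$ is one of them by \eqref{e:peak}. The argument for $v$ is symmetric.

\paragraph{Part 2.}
Suppose that an optimal signal has at least four realizations. Write it as interval disclosure with $u_0\le u\le v\le v_0$. There is a feasible cut $w\in(u,v)$, since otherwise the signal would have at most three realizations. The states with quantiles in $(w,v)$ are separated, so $Q(w+)$ is a realization. Since $w<v_0$, we have $M(w,1)>Q(w+)$, so there is a higher realization. By Lemma \ref{l:one}, $Q(w+)<\omega_R$, and hence $F(\omega_R)>0$.

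If $w\le u^*$, then \eqref{e:peak} gives $A(w)>A(u)$, which contradicts optimality. So $u^*<w$, and symmetrically $w<v^*$. This is the hypothesis of Part 1. When that hypothesis fails, every optimal signal therefore has at most three realizations. If the prior is also atomless, then $u<v$ would give infinitely many realizations, so $u=v$ and there are at most two. \qed

\end{document}
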